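\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Reflexive Chebyshev subspaces]{Reflexive Chebyshev subspaces of $C[0,1]$\\ are finite-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real space $C[0,1]$ has no infinite-dimensional reflexive Chebyshev subspace. More generally, for a Peano continuum $K$, a Chebyshev subspace of $C(K)$ is finite-dimensional if its unit ball is weak$^*$ closed in $L_\infty(\lambda)$ for a strictly positive measure $\lambda$, or is equicontinuous outside a finite set. This answers, for these classes of subspaces, the classical question on Chebyshev subspaces of infinite dimension and codimension. The unrestricted question is not settled here.
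\end{abstract}

\subjclass[2020]{Primary 41A52, 41A50; Secondary 41A65, 46E15}
\keywords{Chebyshev subspace; best uniform approximation; reflexive space; Peano continuum}

\maketitle

\section{Introduction}

A linear subspace $Y$ of a Banach space $X$ is called {\em Chebyshev} if every $f\in X$ has exactly one nearest point $Pf$ in $Y$. Such a subspace is closed, and the map $P:X\to Y$ is its {\em metric projection}. We deal with the space $X=C(K)$ of real continuous functions on a compact metrizable space $K$, with the $\sup$-norm. The closed unit ball of $Y$ is denoted by $B_Y$.

By the theorem of Haar \cite{Haar}, an $n$-dimensional subspace of $C(K)$ is Chebyshev if and only if each of its non-zero elements has fewer than $n$ zeros. For $n\ge2$ this forces $K$ to embed into a circle \cite{Mai,Sie,Cur}. Subspaces of finite codimension were treated by Phelps \cite{Ph} and Garkavi \cite{Gar}. In particular, $C[0,1]$ has Chebyshev hyperplanes, but no Chebyshev subspaces of finite codimension $n\ge 2$. The remaining case is an old problem, see \cite{Si1,Si2}: {\em does $C[0,1]$ contain a Chebyshev subspace of infinite dimension and infinite codimension?}

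There are two natural places to look for an example. The first is among subspaces in which nearest points exist by compactness, such as reflexive subspaces and spaces of lacunary series. The second is among spaces of smooth functions with few zeros, such as M\"untz spaces. We show that neither contains an example. We have not found these results in the literature, even for subspaces of $C[0,1]$ isomorphic to $l_2$. They fall short of a solution of the problem for arbitrary subspaces, see Section~\ref{s:open}.

By a {\em Peano continuum} we understand a compact, connected, locally connected metrizable space with more than one point. A Borel probability measure $\lambda$ on $K$ is {\em strictly positive} if it is positive on all non-empty open sets. In this case $C(K)$ is isometrically a subspace of $L_\infty(\lambda)=L_1(\lambda)^*$.

\begin{theorem}\label{main}
Let $K$ be a Peano continuum and $Y$ be a Chebyshev subspace of the real space $C(K)$. Then the following conditions are equivalent:
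\begin{enumerate}
\item $Y$ is finite-dimensional;
\item $Y$ is reflexive;
\item $B_Y$ is weak$^*$ closed in $L_\infty(\lambda)$ for some strictly positive probability measure $\lambda$ on $K$;
\item $B_Y$ is equicontinuous at all but finitely many points of $K$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{s:proof}. Uniqueness of nearest points makes it possible to enlarge slightly any closed set on which an element of $Y$ has prescribed signs. Each of the conditions (3), (4) allows us to pass to the limit in this process, provided it starts from a suitable set. By connectedness we then arrive at a distribution of signs which no element of $Y$ can have. The role of connectedness is similar to its role in Fenchel's refinement \cite{Fen} of the Carath\'eodory Theorem.

Recall that $\Lambda\subset\mathbb Z$ is a {\em Rosenthal set} if each function in $L_\infty(\mathbb T)$ with spectrum in $\Lambda$ coincides almost everywhere with a continuous function, see \cite{Ros}. All Sidon sets, in particular all Hadamard lacunary sets, have this property.

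\begin{corollary}\label{cor}
None of the following subspaces is Chebyshev:
\begin{enumerate}
\item[(a)] an infinite-dimensional reflexive subspace of $C[0,1]$;
\item[(b)] a reflexive subspace of $C([0,1]^d)$, $d\ge2$, of dimension greater than $1$;
\item[(c)] the subspace of $C(\mathbb T)$ consisting of the real functions with spectrum in an infinite symmetric Rosenthal set;
\item[(d)] an infinite-dimensional subspace of $C[0,1]$ whose elements are differentiable outside a fixed finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (a) and (b) follow from the implication $(2)\Ra(1)$, since the cube $[0,1]^d$ does not embed into a circle. The subspace in (c) is infinite-dimensional and weak$^*$ closed in $L_\infty(\mathbb T)$. In (d) we can assume that the subspace $Y$ is closed. If all its elements are differentiable at $t$, then the functionals $y\mapsto (y(s)-y(t))/(s-t)$, $s\ne t$, are pointwise bounded on $Y$. By the Banach--Steinhaus Theorem, $B_Y$ is equicontinuous at $t$, and the implication $(4)\Ra(1)$ applies.
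\end{proof}

Item (d) covers the closed linear hull of the functions $1,t^{n_1},t^{n_2},\dots$, where $n_1<n_2<\cdots$ are positive integers with $\sum 1/n_k<\infty$. Indeed, its elements are analytic on $[0,1)$ by \cite{CE}.

The following standard example shows that $C[0,1]$ does have Chebyshev subspaces failing (1)--(4), and that Theorem~\ref{main} is false for general compact spaces.

\begin{example}
For each strictly positive probability measure $\lambda$ on a compact metrizable space $K$, the hyperplane $Y=\{y\in C(K):\int y\,d\lambda=0\}$ is Chebyshev. If $K$ is a convergent sequence together with its limit, then $Y$ satisfies condition \textup{(4)} but not \textup{(1)}.
\end{example}

\begin{proof}
Let $f\in C(K)$ and $a=\int f\,d\lambda$. For every $y\in Y$ the function $f-y$ has integral $a$. Hence $\|f-y\|\ge|a|$, and equality holds exactly when $f-y$ is the constant $a$. For the second assertion note that any family of functions is equicontinuous at an isolated point.
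\end{proof}

\section{Preliminaries}

From now on $K$ is a Peano continuum and $Y$ is a Chebyshev subspace of $C(K)$. We write $\w=\{0,1,2,\dots\}$.

A {\em signed set} is a closed set $S\subset K$ equipped with a continuous function $\sigma:S\to\{-1,1\}$. Closed subsets of a signed set carry the restricted signs. A function $y$ {\em realizes} $S$ if $\sigma y>0$ on $S$, and $S$ is {\em realizable} if some $y\in Y$ realizes it. The empty set is realizable.

We shall repeatedly use the classical Kolmogorov criterion: {\em a non-zero function $f\in C(K)$ has $\dist(f,Y)=\|f\|$ if and only if its peak set
$$E(f)=\{t\in K:|f(t)|=\|f\|\},$$
equipped with the signs of $f$, is not realizable}. Indeed, each $y$ with $\|f-y\|<\|f\|$ realizes $E(f)$. Conversely, if $y$ realizes $E(f)$, then $\|f-\e y\|<\|f\|$ for small $\e>0$.

The first lemma is a form of the known criterion of uniqueness, see Cheney and Wulbert \cite{CW}. Its proof goes back to Haar.

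\begin{lemma}\label{l:weak}
Let $S$ be a signed set. If some non-zero $y\in Y$ satisfies $\sigma y\ge0$ on $S$, then $S$ is realizable. In particular, if $Y$ is infinite-dimensional, then every finite signed set is realizable.
\end{lemma}

\begin{proof}
We can assume that $\|y\|=1$. Put $S_0=\{t\in S:y(t)=0\}$, and suppose that $S_0$ is not realizable. Extend $\sigma|S_0$ to a continuous function $p:K\to[-1,1]$ and let $f=p\cdot(1-|y|)$. Any $z\in Y$ with $\|f-z\|<1$ would realize $S_0$, so $\dist(f,Y)\ge1$. On the other hand, $\|f\|\le1$ and $\|f-y\|\le1$. Thus $f$ has two nearest points in $Y$, which is impossible.

Hence some $z\in Y$ realizes $S_0$. The function $\sigma y$ is positive on the compact set $\{t\in S:\sigma(t)z(t)\le0\}$, so $z+My$ realizes $S$ for large $M$.

The last assertion holds because an infinite-dimensional space contains a non-zero function vanishing on any given finite set.
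\end{proof}

\begin{lemma}\label{l:grow}
Let $Q$ be a non-empty signed set and $U_0$ be a relatively open subset of $Q$ which meets each connected component of $Q$ and has realizable closure. Assume that
\begin{itemize}
\item[$(*)$] whenever $U_0\subset U_1\subset U_2\subset\cdots$ are relatively open subsets of $Q$ with realizable closures, the closure of $\bigcup_{n\in\w}U_n$ is realizable.
\end{itemize}
Then $Q$ is realizable.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the family of all relatively open subsets of $Q$ that contain $U_0$ and have realizable closure. Since $Q$ is second countable, the union of a non-empty chain in $\mathcal U$ is the union of an increasing sequence of its members. By $(*)$ and Zorn's Lemma, $\mathcal U$ has a maximal element $U$.

Let $z\in Y$ realize $\bar U$ and put $V=\{t\in Q:\sigma(t)z(t)>0\}$. Then $z\neq0$ and $\sigma z\ge0$ on $\bar V$, so $V\in\mathcal U$ by Lemma~\ref{l:weak}. As $U\subset\bar U\subset V$, maximality gives $U=\bar U$. Being closed and open in $Q$, the set $U$ contains each component that it meets. Hence $U=Q$.
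\end{proof}

Call a set $Q\subset K$ {\em simple} if it is a finite union of closures of non-empty connected open subsets of $K$. A simple set has finitely many components, and its interior is dense in it.

\begin{lemma}\label{l:simple}
If $S\subset K$ is a non-empty closed set and $O\supset S$ is open, then some simple set $Q\subset O$ contains $S$ in its interior.
\end{lemma}

\begin{proof}
Each point of $S$ has a connected open neighborhood whose closure lies in $O$. Finitely many of these neighborhoods cover $S$.
\end{proof}

We finish this section with a standard category argument. For weak$^*$ compact sets it was used by Namioka \cite{Nam}.

\begin{lemma}\label{l:baire}
Let $Z$ be a Baire space and $F:Z\to C(K)$ be a map such that the preimage of each closed ball is closed. Then the points at which $F$ is norm continuous form a dense subset of $Z$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $G_n$ be the union of all open sets $V\subset Z$ such that $F(V)$ has diameter at most $2/n$. The separable space $C(K)$ is covered by countably many closed balls of radius $1/n$. Their preimages form a countable closed cover of $Z$, so the union of the interiors of these preimages is dense. Hence each $G_n$ is dense and open, and $F$ is continuous at every point of the dense set $\bigcap_nG_n$.
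\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

The implications $(1)\Ra(2)$ and $(1)\Ra(4)$ are obvious. The space $K$ carries a strictly positive probability measure $\lambda$, and weakly compact subsets of $C(K)$ are weak$^*$ compact in $L_\infty(\lambda)$. This gives $(2)\Ra(3)$. We prove $(3)\Ra(1)$ in Lemmas~\ref{l:robust} and \ref{l:31}, and $(4)\Ra(1)$ in Lemmas~\ref{l:stable} and \ref{l:41}.

Under condition (3) the ball $B_Y$ is weak$^*$ compact. Closed balls of $L_\infty(\lambda)$ are weak$^*$ closed, so Lemma~\ref{l:baire} applies to any weak$^*$ continuous map from a compact Hausdorff space to $Y$. Also, for an open set $O\subset K$ and a real number $a$, the set $\{y\in Y:y\le a\mbox{ on }O\}$ is relatively weak$^*$ closed in $Y$. This is because a continuous function satisfies this inequality as soon as it does so almost everywhere on $O$.

For a signed set $S$ and $y\in C(K)$ we measure the violation of the signs by
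$$v_S(y)=\max\big(\{0\}\cup\{-\sigma(t)y(t):t\in S\}\big).$$

\begin{lemma}\label{l:robust}
If $Y$ satisfies \textup{(3)}, then there are a signed set $S$ and a constant $c$ such that $\|y\|\le c\cdot v_S(y)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:baire}, the identity map of $B_Y$ is weak$^*$-to-norm continuous at some point $s\in B_Y$. So there are $\varphi_1,\dots,\varphi_k\in L_1(\lambda)$ and $\e>0$ such that the seminorm $q(y)=\max_{i\le k}|\int y\varphi_i\,d\lambda|$ satisfies
\begin{equation}\label{e:pc}
y\in B_Y,\ \ q(y-s)<\e\quad\Longrightarrow\quad\|y-s\|<\tfrac14.
\end{equation}

Non-empty open subsets of $K$ are uncountable, so $K$ has a countable dense subset containing no atoms of $\lambda$. Covering it by open sets of small measure, we obtain compact nowhere dense sets of measure arbitrarily close to $1$. After halving $\e$, the property \eqref{e:pc} survives small $L_1$-perturbations of the functions $\varphi_i$. We can therefore assume that all $\varphi_i$ vanish outside a non-empty compact nowhere dense set $N\subset K$.

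Equip the set $T=\{t\in K:|s(t)|\ge\frac12\}$ with the signs of $s$.

\begin{claim}\label{c:core}
There is a constant $c_0$ such that $\|u\|\le c_0\,(v_T(u)+q(u))$ for all $u\in Y$.
\end{claim}

\begin{proof}
Otherwise there are $u_n\in Y$ with $\|u_n\|=\frac12$, $v_T(u_n)\to0$ and $q(u_n)\to0$. On $T$ we have $0\le\sigma(s-u_n)\le1+v_T(u_n)$, and outside $T$ we have $|s-u_n|\le1$. Hence the functions $y_n=(s-u_n)/(1+v_T(u_n))$ belong to $B_Y$. They satisfy $q(y_n-s)\to0$ and $\|y_n-s\|\to\frac12$, contrary to \eqref{e:pc}.
\end{proof}

\begin{claim}\label{c:sets}
There are pairwise disjoint open sets $W_j^+,W_j^-\subset K$, $j\in\w$, each of which contains $N$ in its closure.
\end{claim}

\begin{proof}
Fix a metric on $K$ and a countable dense set $D\subset N$. Let $(t_m,j_m,\theta_m)_{m\in\w}$ be a sequence in which each element of $D\times\w\times\{+,-\}$ occurs infinitely often. By induction choose non-empty open sets $V_m$ such that $\bar V_m$ lies in the $2^{-m}$-neighborhood of $t_m$ and misses $N\cup\bigcup_{l<m}\bar V_l$. This is possible because $N$ is nowhere dense and $t_m\notin\bigcup_{l<m}\bar V_l$. Put $W_j^\theta=\bigcup\{V_m:j_m=j,\ \theta_m=\theta\}$.
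\end{proof}

Let $W_j=W_j^+\cup W_j^-$. Write each $W_j^\pm$ as the union of an increasing sequence of compact sets $F_{j,n}^\pm$, $n\in\w$. Consider the signed sets
$$S_{j,n}=(T\setminus W_j)\cup F^+_{j,n}\cup F^-_{j,n},$$
where the three disjoint closed parts carry the signs of $s$, the sign $+1$ and the sign $-1$, respectively.

Suppose that the lemma is false. Then there are $u_{j,n}\in Y$ with $\|u_{j,n}\|=1$ and $v_{S_{j,n}}(u_{j,n})\le2^{-n}$. Fix $j$. Each weak$^*$ cluster point $u\in B_Y$ of the sequence $(u_{j,n})_{n\in\w}$ is non-negative on $W_j^+$ and non-positive on $W_j^-$, first almost everywhere and then everywhere by continuity. By Claim~\ref{c:sets}, $u$ vanishes on $N$, so $q(u)=0$. As $B_Y$ is weak$^*$ compact, it follows that $q(u_{j,n})\to0$ as $n\to\infty$. Choose $n\ge j$ such that the function $u_j=u_{j,n}$ has $q(u_j)\le2^{-j}$.

We have $-\sigma u_j\le2^{-j}$ on $T\setminus W_j$ and $-\sigma u_j\le 1$ on $T\cap W_j$, where $\sigma=\sign s$. Each point lies in at most one of the sets $W_j$. So for every finite set $I\subset\w$ the sum $u_I=\sum_{j\in I}u_j$ satisfies $v_T(u_I)\le3$ and $q(u_I)\le2$. By Claim~\ref{c:core}, $\|u_I\|\le5c_0$.

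We conclude as in the proof that a separable dual space contains no copy of $c_0$, cf. \cite{BP}. The last bound implies that $\sum_j|\int u_j\varphi\,d\lambda|<\infty$ for every $\varphi\in L_1(\lambda)$. Hence for every $I\subset\w$ the series $\sum_{j\in I}u_j$ converges weak$^*$ to some $u_I\in5c_0B_Y$, and the map $I\mapsto u_I$ is weak$^*$ continuous on the Cantor cube $\{0,1\}^\w$. By Lemma~\ref{l:baire}, it is norm continuous at some point. This is impossible, since adding any index $j$ to $I$, or removing it from $I$, changes $u_I$ by a function of norm $1$.
\end{proof}

\begin{lemma}\label{l:31}
If $Y$ satisfies \textup{(3)}, then $Y$ is finite-dimensional.
\end{lemma}

\begin{proof}
Assume that $Y$ is infinite-dimensional, and take $S$ and $c$ from Lemma~\ref{l:robust}. Then $S\ne\emptyset$. Extend the signs of $S$ continuously to an open neighborhood of $S$, and use Lemma~\ref{l:simple} to enlarge $S$ to a simple signed set $Q=\bar O_1\cup\dots\cup\bar O_m$, where the sets $O_i$ are non-empty, open and connected. We still have
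\begin{equation}\label{e:robust}
\|y\|\le c\cdot v_Q(y)\quad\mbox{for all }y\in Y.
\end{equation}
In particular, $Q$ is not realizable. We shall contradict this by Lemma~\ref{l:grow}.

Consider the set
$$\mathcal K=\{y\in Y:\sigma y\le1\mbox{ on }Q\}.$$
It is bounded, by \eqref{e:robust} applied to $-y$. The defining inequality needs to be checked only on the open sets $O_i$, so $\mathcal K$ is weak$^*$ compact. Its subset
$$\mathcal W=\{y\in\mathcal K:\mbox{$\sigma y$ takes a positive value on each $O_i$}\}$$
is relatively weak$^*$ open. It is non-empty, since it contains a small positive multiple of any function realizing a finite subset of $Q$ that meets each $O_i$. Such a function exists by Lemma~\ref{l:weak}.

By Lemma~\ref{l:baire}, the identity map of $\mathcal K$ is weak$^*$-to-norm continuous at some point $s\in\mathcal W$. Choose a weak$^*$ open neighborhood $\mathcal V$ of zero such that
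\begin{equation}\label{e:pc2}
u\in\mathcal V,\ \ s-u\in\mathcal K\quad\Longrightarrow\quad\|u\|<1.
\end{equation}
The set $U_0=\{t\in Q:\sigma(t)s(t)>0\}$ meets each component of $Q$, and its closure is realizable by Lemma~\ref{l:weak}.

To check $(*)$, let $U_0\subset U_1\subset\cdots$ be relatively open subsets of $Q$ and let $u_n\in Y$ be a function of norm $1$ realizing $\bar U_n$. On $U_0$ we have $\sigma(s-u_n)\le\sigma s\le1$. On $Q\setminus U_0$ we have $\sigma(s-u_n)\le-\sigma u_n\le1$. Thus $s-u_n\in\mathcal K$, and \eqref{e:pc2} gives $u_n\notin\mathcal V$.

Let $u$ be a weak$^*$ cluster point of the sequence $(u_n)$. It belongs to $B_Y\setminus\mathcal V$, so $u\neq0$. Moreover, $\sigma u\ge0$ on each of the open sets $U_n\cap O_i$. Their union is dense in $\bigcup_nU_n$, so $\sigma u\ge0$ on the closure of $\bigcup_nU_n$. By Lemma~\ref{l:weak}, this closure is realizable. Now Lemma~\ref{l:grow} says that $Q$ is realizable, a contradiction.
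\end{proof}

In the rest of this section we assume (4), and fix a finite set $\Sigma\subset K$ such that $B_Y$ is equicontinuous at each point of $K\setminus\Sigma$. By the Arzel\`a--Ascoli Theorem, every bounded sequence in $Y$ has a subsequence converging uniformly on compact subsets of $K\setminus\Sigma$. The limit need not come from an element of $Y$, so Lemma~\ref{l:weak} cannot be applied to it. The existence of nearest points provides a substitute.

\begin{lemma}\label{l:stable}
Assume that $Y$ satisfies \textup{(4)}. If $f\in C(K)$, $y_n\in Y$ and $\|f-y_n\|\to\dist(f,Y)$, then $y_n\to Pf$ uniformly on compact subsets of $K\setminus\Sigma$.
\end{lemma}

\begin{proof}
The case $f\in Y$ is trivial, so we can assume that $Pf=0$ and $\|f\|=1$. After passing to a subsequence, it suffices to show that if $y_n\to w$ uniformly on compact subsets of $K\setminus\Sigma$, then $w=0$.

By the Hahn--Banach Theorem, there is a signed measure $\mu$ of norm $1$ which annihilates $Y$ and has $\int f\,d\mu=1$. Then $|f|=1$ on the support $M$ of $\mu$, and $d\mu=f\,d|\mu|$. Since $\int fy\,d|\mu|=0$ for all $y\in Y$, the set $M$ with the signs of $f$ is not realizable. On $M$ we have
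$$fy_n\ge1-\|f-y_n\|\to0.$$
As the functions $fy_n$ have zero integral with respect to $|\mu|$, they tend to zero in $L_1(|\mu|)$. So the continuous function $w$ vanishes on $M\setminus\Sigma$.

Suppose that $w(t)\ne0$ for some $t\in K\setminus\Sigma$, and let $\theta=\sign w(t)$. Then $t\notin M$. Choose a continuous function $\chi:K\to[0,1]$ with $\chi(t)=1$ whose support misses $M\cup\Sigma$, and put
$$g=(1-\chi)f+\chi\cdot(w+\theta)\in C(K).$$
The identity $g-y_n=(1-\chi)(f-y_n)+\chi\cdot(\theta+w-y_n)$ shows that $\dist(g,Y)\le1$. Hence the function $z=Pg$ satisfies $\|g-z\|\le1$. Since $g=f$ on $M$, we get $fz\ge0$ on $M$. By Lemma~\ref{l:weak}, $z=0$. Thus $\|g\|\le1$, whereas $|g(t)|=|w(t)|+1>1$.
\end{proof}

\begin{lemma}\label{l:41}
If $Y$ satisfies \textup{(4)}, then $Y$ is finite-dimensional.
\end{lemma}

\begin{proof}
Assume that $Y$ is infinite-dimensional. Since $K$ has no isolated points, condition (4) implies $Y\ne C(K)$.

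If $f_n\to f$ in $C(K)$, then $\|f-Pf_n\|\to\dist(f,Y)$. So, by Lemma~\ref{l:stable}, the function $f\mapsto(Pf)(t)$ is continuous for each $t$ in the dense set $K\setminus\Sigma$. Consequently, the preimages of closed balls under $P$ are closed. By Lemma~\ref{l:baire}, $P$ is continuous at some point $f\in C(K)\setminus Y$. As $P(ag+y)=aPg+y$ for all $g\in C(K)$, $y\in Y$ and $a>0$, we can assume that $Pf=0$ and $\|f\|=1$.

Put $E=E(f)$. Choose $\eta\in(0,\frac14)$ such that $|f|<1-\eta$ on the finite set $\Sigma\setminus E$. Then choose $\delta\in(0,\eta)$ such that
\begin{equation}\label{e:cont}
\|g-f\|\le\delta\quad\Longrightarrow\quad\|Pg\|\le\eta.
\end{equation}
On the open set $O=\{t\in K:|f(t)|>1-\delta\}$ define $\sigma=\sign f$. Note that $\Sigma\cap O=\Sigma\cap E$. By Lemma~\ref{l:simple}, some simple set $Q\subset O$ contains $E$ in its interior. We equip it with the signs $\sigma$. By the Kolmogorov criterion, $Q$ is not realizable.

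Take a finite subset of $Q$ which contains $\Sigma\cap E$ and meets each component of $Q$. By Lemma~\ref{l:weak}, it is realized by some $z\in Y$, and the set $U_0=\{t\in Q:\sigma(t)z(t)>0\}$ has realizable closure. This set meets each component of $Q$ and is a neighborhood of $\Sigma\cap E$ in $K$. By Lemma~\ref{l:grow}, condition $(*)$ must fail. So there are relatively open sets $U_0\subset U_1\subset\cdots$ in $Q$ and functions $z_n\in Y$ realizing $\bar U_n$ such that the closure $H$ of $\bigcup_nU_n$ is not realizable.

The set $O_n=\{t\in O:\sigma(t)z_n(t)>0\}$ is open in $K$ and contains $\bar U_n$. Choose a continuous function $\chi_n:K\to[0,1]$ with support in $O_n$ and equal to $1$ on $\bar U_n$. Let
$$h=\max\{-1+\delta,\min\{f,1-\delta\}\}\quad\mbox{and}\quad g_n=h+\delta\sigma\chi_n.$$
Then $\|g_n\|=1$, $\|g_n-f\|\le\delta$, and $g_n=\sigma$ on $U_n$. Put $y_n=Pg_n$ and $d_n=\|g_n-y_n\|$. By \eqref{e:cont}, $\|y_n\|\le\eta$, so $1-\eta\le d_n\le1$. Moreover,
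\begin{equation}\label{e:pos}
\sigma y_n\ge1-d_n\ge0\quad\mbox{on }U_n.
\end{equation}
Passing to a subsequence, we can assume that $d_n\to d$ and that $y_n\to w$ uniformly on compact subsets of $K\setminus\Sigma$. Then $|w|\le\eta$. By \eqref{e:pos} and the continuity of $w$,
\begin{equation}\label{e:posw}
\sigma w\ge1-d\ge0\quad\mbox{on }H\setminus\Sigma.
\end{equation}
The next two claims contradict each other.

\begin{claim}\label{c:nonzero}
The function $w$ is not identically zero.
\end{claim}

\begin{proof}
The compact set $H\setminus U_0$ misses $\Sigma$. If $d<1$, then \eqref{e:pos} and \eqref{e:posw} would imply that $y_n$ realizes $H$ for large $n$. Hence $d=1$.

On $O$ we have $\sigma(g_n-y_n)\ge1-\delta-\eta>0$. If the peak set $E(g_n-y_n)$ were contained in $O_n$, it would be realized by $z_n$, contrary to the Kolmogorov criterion. So there is a point $t_n\in K\setminus O_n$ with $|g_n(t_n)-y_n(t_n)|=d_n$. At this point $|g_n(t_n)|=\min\{|f(t_n)|,1-\delta\}$, and therefore
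$$|y_n(t_n)|\ge d_n-1+\delta\quad\mbox{and}\quad|f(t_n)|\ge d_n-\eta.$$
Let $t$ be a cluster point of the sequence $(t_n)$. The second inequality gives $|f(t)|\ge1-\eta$, so $t\notin\Sigma\setminus E$. Also $t\notin\Sigma\cap E$, since no $t_n$ belongs to the neighborhood $U_0$ of $\Sigma\cap E$. Thus $y_n\to w$ uniformly near $t$, and the first inequality gives $|w(t)|\ge\delta$.
\end{proof}

\begin{claim}\label{c:zero}
The function $w$ is identically zero.
\end{claim}

\begin{proof}
The set $H\subset O$ is disjoint from $\Sigma\setminus E$. Choose a continuous function $p:K\to[-1,1]$ which equals $\sigma$ on $H$ and vanishes near $\Sigma\setminus E$. Let $r=\max\{0,-pw\}$ on $K\setminus\Sigma$ and $r=0$ on $\Sigma$. By \eqref{e:posw}, the function $r$ vanishes on $H$. It also vanishes near $\Sigma\setminus E$, hence on a neighborhood of $\Sigma$, so it is continuous on $K$. The function $g=p\cdot(1-r)$ has norm $1$ and equals $\sigma$ on $H$. Since $H$ is not realizable, $\dist(g,Y)=1$ and $Pg=0$.

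Let us check that $|g-w|\le1$ on $K\setminus\Sigma$. Where $pw\ge0$, we have $|g-w|=|p-w|\le\max\{|p|,|w|\}\le1$. Where $pw<0$, put $a=|p|\le 1$ and $b=|w|\le\frac14$. Then
$$|g-w|=a(1-ab)+b=1-(1-a)\big(1-b(1+a)\big)\le1.$$

On $U_0$ we have $g=\sigma$ and $0\le\sigma y_n\le\eta$. Near $\Sigma\setminus E$ we have $g=0$. Hence $|g-y_n|\le1$ on an open neighborhood of $\Sigma$ which does not depend on $n$. Outside this neighborhood $y_n\to w$ uniformly. It follows that $\|g-y_n\|\to1=\dist(g,Y)$, and Lemma~\ref{l:stable} yields $w=Pg=0$.
\end{proof}

This contradiction proves Lemma~\ref{l:41}, and with it Theorem~\ref{main}.
\end{proof}

\section{Open Problems}\label{s:open}

Both proofs verify condition $(*)$ of Lemma~\ref{l:grow} by some form of compactness, and we do not know how to do without it. For the hyperplane $\{y\in C[0,1]:\int_0^1y(t)\,dt=0\}$ this condition fails: with positive signs, each proper closed subinterval of $[0,1]$ is realizable, while $[0,1]$ is not. Thus the classical question remains open for subspaces failing both (3) and (4).

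\begin{problem}
Does the real space $C[0,1]$ contain a Chebyshev subspace of infinite dimension and infinite codimension?
\end{problem}

A positive answer to either of the following questions would strengthen Corollary~\ref{cor}(a).

\begin{problem}
Does every infinite-dimensional Chebyshev subspace of $C[0,1]$ contain an isomorphic copy of the sequence space $c_0$? Does it have non-separable dual?
\end{problem}

Finally, we do not know whether the implication $(2)\Ra(1)$ depends on the topology of $K$.

\begin{problem}
Is there a compact space $K$ such that the real space $C(K)$ contains an infinite-dimensional reflexive Chebyshev subspace?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} C.~Bessaga, A.~Pe\l czy\'nski, {\em On bases and unconditional convergence of series in Banach spaces}, Studia Math. 17 (1958), 151--164.

\bibitem{CW} E.~W.~Cheney, D.~E.~Wulbert, {\em The existence and unicity of best approximations}, Math. Scand. 24 (1969), 113--140.

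\bibitem{CE} J.~A.~Clarkson, P.~Erd\H os, {\em Approximation by polynomials}, Duke Math. J. 10 (1943), 5--11.

\bibitem{Cur} P.~C.~Curtis, Jr., {\em $n$-parameter families and best approximation}, Pacific J. Math. 9 (1959), 1013--1027.

\bibitem{Fen} W.~Fenchel, {\em \"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. 101 (1929), 238--252.

\bibitem{Gar} A.~L.~Garkavi, {\em The Helly problem and best approximation in a space of continuous functions}, Math. USSR-Izv. 1 (1967), 623--637.

\bibitem{Haar} A.~Haar, {\em Die Minkowskische Geometrie und die Ann\"aherung an stetige Funktionen}, Math. Ann. 78 (1918), 294--311.

\bibitem{Mai} J.~C.~Mairhuber, {\em On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. 7 (1956), 609--615.

\bibitem{Nam} I.~Namioka, {\em Neighborhoods of extreme points}, Israel J. Math. 5 (1967), 145--152.

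\bibitem{Ph} R.~R.~Phelps, {\em \v Ceby\v sev subspaces of finite codimension in $C(X)$}, Pacific J. Math. 13 (1963), 647--655.

\bibitem{Ros} H.~P.~Rosenthal, {\em On trigonometric series associated with weak$^*$ closed subspaces of continuous functions}, J. Math. Mech. 17 (1967), 485--490.

\bibitem{Sie} K.~Sieklucki, {\em Topological properties of sets admitting the Tschebycheff systems}, Bull. Acad. Polon. Sci. 6 (1958), 603--606.

\bibitem{Si1} I.~Singer, {\em Best Approximation in Normed Linear Spaces by Elements of Linear Subspaces}, Springer, Berlin, 1970.

\bibitem{Si2} I.~Singer, {\em The Theory of Best Approximation and Functional Analysis}, SIAM, Philadelphia, 1974.

\end{thebibliography}

\end{document}
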